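\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Broken rays and Gevrey well-posedness]{Broken rays and Gevrey well-posedness for Schr\"odinger type equations in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the complex first order terms, not assumed to decay at infinity, for which a Schr\"odinger type equation on $\R^n$ is well-posed in the Gevrey space of index $\theta$ whatever the zero order term. The condition bounds the circulation of the imaginary part along broken rays. It applies for every $\theta>1$ if the real part is weak, and for any real part if $\theta<8/7$. Necessity is proved for analytic and nearly analytic coefficients. As an application, a bound $L^\sigma$ for the integrals on segments of length $L$ gives the sharp threshold $\theta=\sigma^{-1/2}$ in dimension $n\geq2$, in place of the one-dimensional value $\sigma^{-1}$.
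\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}
P_cu=f,\qquad u(0,x)=g(x),\qquad (t,x)\in[0,1]\times\R^n,
\end{equation}
for the $2$-evolution operator
$$
P_c=D_t+H+c(t,x),\qquad H=\frac12\sum_{j=1}^n\big(D_{x_j}+b_j(x)\big)^2,\qquad D=-i\partial .
$$
Here $b=\alpha+i\beta$ is a bounded complex vector field and $c$ is a complex potential. The question, which goes back to Takeuchi \cite{Ta} and Mizohata \cite{Mi}, is to decide for which $b$ the problem is well-posed.

The classical necessary conditions involve straight lines. The integrals of $\beta$ on segments of length $L$ must be bounded for $L^2$ well-posedness \cite{Mi}, and $O(\log L)$ for $H^\infty$ well-posedness \cite{Ic}; see also \cite{JO}. For $n=1$ these conditions are sufficient. For $n\geq 2$ the $L^2$ question led to the Mizohata--Takeuchi conjecture, disproved in \cite{Ca}. In the Gevrey setting, Kajitani and Baba \cite{KB} obtained well-posedness for $\theta<1/\sigma$ when $\beta=O(|x|^{\sigma-1})$, cf.\ also \cite{CR}. Dreher \cite{Dr} proved a necessary condition which shows that this index is sharp for slowly decaying coefficients. Arias Junior, Ascanelli and Cappiello \cite{AAC} carried the sufficient conditions to $3$-evolution equations on the line, and higher orders are treated in \cite{AACn,AACM}. These Gevrey results rest on pointwise behaviour at infinity. To our knowledge, no necessary and sufficient condition for non-decaying coefficients on $\R^n$, $n\geq2$, is available, even in the second order case. We give one here, and we show that it cannot be expressed by the growth of integrals along lines.

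As in \cite{AAC}, we fix $\theta>1$ and work in
$$
\mathcal H^\infty_\theta=\bigcup_{\rho>0}H_\rho,\qquad H_\rho=\{u:\ \|u\|_\rho:=\|e^{\rho\langle D\rangle^{1/\theta}}u\|_{L^2}<\infty\}.
$$
For $s\geq1$ let $G^s=\bigcup_{A>0}G^s_A$, where $G^s_A$ has the norm $\sup_{x,q}A^{-|q|}q!^{-s}|\partial^qa(x)|$. A \emph{potential} is an element $c$ of $L^1(0,1;G^\theta_A)$ for some $A$. We call \eqref{CP} \emph{well-posed} if for every $\rho>0$ there are $\rho',C>0$ with the following property. For $g\in H_\rho$ and $f\in L^1(0,1;H_\rho)$ there is a solution $u\in C([0,1];H_{\rho'})$, unique in $\bigcup_{\rho''>0}C([0,1];H_{\rho''})$, and
\begin{equation}\label{energy}
\|u(t)\|_{\rho'}\leq C\Big(\|g\|_\rho+\int_0^t\|f(s)\|_\rho\,ds\Big).
\end{equation}

\begin{definition}
A \emph{broken magnetic ray} is a continuous curve $\Gamma:\R\to\R^n$, at rest outside $[0,1]$, whose velocity has finitely many jumps $\eta_k$ and which solves
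\begin{equation}\label{lorentz}
\ddot\Gamma_i=\sum_j(\partial_j\alpha_i-\partial_i\alpha_j)(\Gamma)\,\dot\Gamma_j
\end{equation}
between the jumps. A \emph{polygon} is defined in the same way with the equation $\ddot\Gamma=0$. For $0<\kappa\leq1$ we set
$$
[\eta]_\kappa=\min\{|\eta|,|\eta|^\kappa\},\qquad |\Gamma|_\kappa=\sum_k[\eta_k]_\kappa,\qquad \int_\Gamma a=\int a(\Gamma)\cdot\dot\Gamma\,dt .
$$
The jumps which start and stop the motion are included in the sum. A vector field $a$ is of \emph{type} $\kappa$ if $|\int_\Gamma a|\leq C(1+|\Gamma|_\kappa)$ for all polygons $\Gamma$.
\end{definition}

We consider two situations.
\begin{itemize}
\item[(I)] $\theta>1$ is arbitrary and $\alpha$ is of type $1/\theta$, for instance $\alpha=0$. In this case \emph{ray} means polygon.
\item[(II)] $1<\theta<8/7$ and $\alpha$ is arbitrary. In this case \emph{ray} means broken magnetic ray.
\end{itemize}

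\begin{theorem}\label{main}
Let $n\geq1$ and $b\in G^\theta$, and assume {\rm(I)} or {\rm(II)}. Consider the following condition: for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{B}
\int_\Gamma\beta\leq\eps|\Gamma|_{1/\theta}+C_\eps\quad\text{for all rays }\Gamma .
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{B} holds, then \eqref{CP} is well-posed for every potential $c$.
\item[(b)] There is $s_*=s_*(n,\theta)>1$ such that for $b\in G^{s_*}$ the converse holds: if \eqref{CP} is well-posed for every potential, then \eqref{B} is satisfied.
\end{itemize}
\end{theorem}

For $n=1$, condition \eqref{B} says that $\int_x^{x+L}\beta=o(L^{1/\theta})$ uniformly in $x$. A bound
\begin{equation}\label{line}
\Big|\int_{[x,y]}\beta\Big|\leq C\langle x-y\rangle^\sigma\quad\text{for all segments }[x,y]
\end{equation}
then gives \eqref{B} for $\theta<1/\sigma$. In higher dimension the threshold is the square root of this number.

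\begin{theorem}\label{root}
Let $n\geq2$ and $0<\sigma<1$.
\begin{itemize}
\item[(i)] If $b\in G^\theta$ satisfies {\rm(I)} and \eqref{line}, and $\theta<\sigma^{-1/2}$, then \eqref{CP} is well-posed for every potential.
\item[(ii)] There is $b=i\beta\in\bigcap_{s>1}G^s$ satisfying \eqref{line} such that, for every $\theta\geq\sigma^{-1/2}$, the problem is ill-posed for some potential.
\item[(iii)] For this $b$ and $\theta=\sigma^{-1/2}$, the problem with $c=0$ is well-posed.
\end{itemize}
\end{theorem}

\begin{remark}
By {\rm(ii)} and {\rm(iii)}, Gevrey well-posedness can depend on the zero order term. Hence no condition on $b$ alone can decide it for each $c$ separately, and this is why Theorem \ref{main} refers to all potentials. By {\rm(i)}, if $\alpha=0$ and $\beta\in G^\theta$ satisfies the condition of Mizohata or that of Ichinose, the problem is well-posed, however large $\theta$ is.
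\end{remark}

\begin{remark}
A bounded field which is $O(|x|^{\kappa-1})$ is of type $\kappa$. Indeed, cut a polygon into maximal pieces on which the velocity stays within $|v|/2$ of its initial value $v$. Each piece contributes at most $C[v]_\kappa$ to the integral, and its jumps contribute at least $[v/2]_\kappa$ to $|\Gamma|_\kappa$. The type condition also allows oscillating fields with no decay.
\end{remark}

In \cite{KB,AAC} the operator is conjugated by some $e^\Lambda(x,D)$ built from the decay of $\beta$. We proceed differently. At frequency $\lambda$ we cut $[0,1]$ into $N$ short steps, as in the time slicing method of Fujiwara and Yajima \cite{Fu,Ya}. The propagator becomes an integral of $e^{i\Phi}$ over the positions $x_0,\dots,x_N$ at the ends of the steps. Up to errors, $-\Im\Phi$ is the circulation of $\beta$ along the ray through these points, and $-\nabla\Re\Phi$ lists the jumps of this ray. A Gevrey potential produces a jump $\eta$ with amplitude $e^{-\rho|\eta|^{1/\theta}}$, which explains the form of \eqref{B}. For sufficiency we push the contour in the direction $i\nabla\Re\Phi$, in the spirit of the good contours of \cite{Sj}. For necessity we use potentials to test the integral against Gaussians, and recover the integrand by Fourier inversion.

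Section \ref{prel} fixes the parameters. Section \ref{slicing} describes the kernel on one step and compares $\Phi$ with the rays; the construction of the kernel is left to the Appendix. Sections \ref{suff} and \ref{nec} contain the two halves of Theorem \ref{main}, and Section \ref{lines} contains the proof of Theorem \ref{root}.

\section{Parameters and preliminary lemmas}\label{prel}

We write $\delta=1/\theta$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $z^2=z\cdot z$ for $z\in\C^n$. The function $[\eta]_\kappa$ is subadditive in $\eta$ and nondecreasing in $\kappa$. For $0<s\leq1$,
\begin{equation}\label{young}
[s\eta]_\kappa\leq s^\kappa[\eta]_\kappa,\qquad [\eta]_\delta\leq\langle\eta\rangle^\delta\leq s|\eta|+Cs^{-\delta/(1-\delta)} .
\end{equation}
Moreover, for $L\geq1$,
\begin{equation}\label{mono}
|\Gamma|_\kappa\leq L^\kappa\ \Longrightarrow\ |\Gamma|_{\kappa'}\leq L^{\kappa'}\qquad(\kappa\leq\kappa'\leq1).
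\end{equation}
In that case $|\dot\Gamma|\leq L$, since the speed is constant between jumps. In particular, bounded fields are of type $1$, and \eqref{B} only concerns large values of $|\Gamma|_\delta$.

\subsection{Choice of the parameters}
Let $\lambda$ be large. Given $\kappa\in[\delta,1]$, $0<\nu<3/5$ and $\nu'>0$, we put
$$
N=\lceil\lambda^\nu\rceil,\quad\tau=1/N,\quad\mu=\lambda^{-\nu'},\quad\ell=\lambda\tau,\quad F=\ell^\kappa .
$$
Let $F_0=F$ in case (I) and $F_0=\ell$ in case (II). All errors will be measured by
$$
\E=N\mu^{-\delta/(1-\delta)}+N(F+\mu F_0)\mu^2+N^2\mu F^{-1/2}+F^{1+\kappa}+\mu NF^\kappa,
$$
where \emph{the last term is omitted in case} (II). We write $A\ll B$ if $A/B$ is bounded by a negative power of $\lambda$. We shall need
\begin{equation}\label{req}
F_0\ll N,\qquad F^{1+\kappa}\ll\mu N^2,\qquad N^2\ll\lambda F^{1/2},\qquad\E\ll\lambda .
\end{equation}
Set $\kappa_*=2/(3-\delta)$.

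\begin{lemma}\label{param}
One can choose $\nu,\nu'$ so that \eqref{req} holds, together with the following.
\begin{itemize}
\item[(i)] In case {\rm(I)}, for any $\kappa\in[\delta,1]$: $\E\ll\lambda^{\kappa-\eps_0}$, with $\eps_0>0$ and all margins independent of $\kappa$. If $\kappa$ is close to $\delta$, also $\lambda^\delta\ll\mu\lambda$.
\item[(ii)] In case {\rm(II)}, for $\kappa=\kappa_*$: $\E\ll\lambda^\delta\ll\mu\lambda$.
\item[(iii)] In case {\rm(II)}, for $\kappa=1$: $\E\ll\lambda^{\kappa_*}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\nu_0=\kappa/(1+\kappa)$, $\nu=\nu_0+\eps_1$ with $\eps_1$ small, $a=2\nu-\kappa=\nu_0(1-\kappa)+2\eps_1$ and $\nu'=2a/3$. Then $F\approx\lambda^{\nu_0-\kappa\eps_1}$ and $\mu N^2\approx\lambda^{\kappa+a/3}$. Since $(1-\kappa)\delta\leq\kappa(1-\delta)$, the exponents of the five terms of $\E$ are at most
$$
\kappa-\tfrac{\kappa\nu_0}3+C_\delta\eps_1,\quad\kappa-\tfrac a3,\quad\kappa-\tfrac{\nu_0}6+2\eps_1,\quad\kappa-\kappa(1+\kappa)\eps_1,\quad\kappa-\tfrac{\eps_1}3 .
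$$

(ii) Let $e=1-\delta<1/8$, $\nu=\frac12+\frac e5$ and $\nu'=\frac{2e}5$. The exponents occurring in $\E$ are
$$
\tfrac9{10}-\tfrac e5,\quad1-(1-\nu)(1-\kappa)-\tfrac{4e}5,\quad1-\tfrac{6e}5,\quad1-\tfrac{\kappa(1-\nu)}2,\quad(\kappa+\kappa^2)(1-\nu).
$$
They are less than $1-e$, because $1-\nu\geq\frac{19}{40}$, $\frac{16}{17}\leq\kappa\leq1-\frac{8e}{17}$ and $\kappa+\kappa^2\leq2-\frac{4e}3$.

(iii) Take $\nu=\frac12+\frac e3$ and $\nu'=\frac e3$. The largest exponent is $1-\frac{2e}3$, while $\kappa_*\geq1-\frac e2$.

The remaining relations are read off from these values.
\end{proof}

We also use $r=\lambda^{-\varsigma}$. The notation $A\preceq B$ means $A\leq r^{-C}B$ for large $\lambda$, and an exponent $C$ of $r$ always depends only on $n$. Only finitely many such exponents occur. We may therefore fix $\varsigma=\varsigma(n,\theta)>0$ so small that these powers of $r$ spoil none of the relations $\ll$. A point is \emph{near the reals} if its imaginary part is bounded by a fixed, arbitrarily large multiple of $r$. By Cauchy's estimates, a bound $\preceq B$ for a holomorphic function near the reals passes to its derivatives.

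\subsection{Holomorphic approximation}
An even partition of unity on the Fourier side decomposes any $a\in G^s$ as
\begin{equation}\label{dec}
a=\sum_{k\in\Z^n}e^{ikx}a_k,\qquad a_k\text{ entire},\qquad\sup_{|\Im x|\leq2}|a_k|\leq Ce^{-|k|^{1/s}/C}.
\end{equation}
Let $\tilde b=\tilde\alpha+i\tilde\beta$ be the part of the series of $b$ with $|k|\leq k_0$. We use two choices.
\begin{itemize}
\item The \emph{coarse} approximation: $b\in G^\theta$ and $k_0=r^{-1/2}$.
\item The \emph{fine} approximation: $b\in G^{s_*}$ and $k_0=\lambda^3$. Here $1<s_*<\min\{\theta,3/2\}$ is fixed so that $3(1-1/s_*)<\varsigma/2$.
\end{itemize}
In both cases $\tilde b$ is uniformly bounded for $|\Im x|\leq r^{1/2}$, and $b-\tilde b=O(\lambda^{-\infty})$ on $\R^n$ with all derivatives. Let $\tilde H$ be the operator with coefficient $\tilde b$. For the fine approximation,
\begin{equation}\label{fine}
\|(H-\tilde H)u\|_{1/2}\leq e^{-\lambda^2}\|u\|_1 .
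\end{equation}

\begin{lemma}\label{twoc}
Let $w$ be holomorphic and bounded by $\lambda^C$ on a ball of radius $r^{1/2}/C$ with real centre. If $|w|\leq B$ at the real points, with $B\geq1$, then $|w|\leq2B$ on the concentric ball of radius $r^{2/3}$, for large $\lambda$.
\end{lemma}

\begin{proof}
Apply the two constants theorem to $\zeta\mapsto w(\Re z+\zeta\Im z)$ on a half disc of radius comparable to $r^{-1/6}$. The harmonic measure of the arc at $\zeta=i$ is $O(r^{1/6})=o(1/\log\lambda)$.
\end{proof}

\subsection{Magnetic rays and polygons}
Let $X$ be piecewise affine on an interval of length $h$, with $|\dot X|\leq L$, $L\geq1$ and $Lh^2$ small. Consider the curves with speed at most $2L$ and with the same endpoints and jumps as $X$. Exactly one of them, $\Gamma$, solves \eqref{lorentz}, and
\begin{equation}\label{bvp}
|\dot\Gamma-\dot X|\leq CLh .
\end{equation}
Indeed, the Dirichlet problem for $y=\Gamma-X$ is a fixed point problem with Lipschitz constant $C(Lh^2+h)$ in the norm $\sup|\dot y|$. For the same reason, if $L=O(\lambda)$, replacing $\alpha$ by $\tilde\alpha$ changes $\Gamma$ and $\dot\Gamma$ by $O(\lambda^{-\infty})$.

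\begin{lemma}\label{magpol}
Suppose that, for all large $L$, $\int_\Gamma\beta\leq CL^{\kappa_*}$ for the broken magnetic rays with $|\Gamma|_\delta\leq L^{\kappa_*}$ and $|\Gamma|_1\leq L$. Then $\beta$ is of type $\kappa_*$.
\end{lemma}

\begin{proof}
Let $X$ be a polygon with $|X|_{\kappa_*}=L^{\kappa_*}$, and let $l=L^{\kappa_*/2}$. Cut $[0,1]$ into intervals of length $h\approx l/L$ and apply \eqref{bvp} on each. The resulting ray $\Gamma$ has $O(L/l)$ new jumps of size $O(l)$. Hence $|\Gamma|_1\leq CL$ and $|\Gamma|_\delta\leq L^{\kappa_*}+CLl^{\delta-1}\leq CL^{\kappa_*}$. Also $|\int_\Gamma\beta-\int_X\beta|\leq C(Llh+l)\leq CL^{\kappa_*}$. Thus $\int_X\beta\leq CL^{\kappa_*}$. Reversing $X$ gives the lower bound.
\end{proof}

\section{Time slicing}\label{slicing}

In this section and in Propositions \ref{upper} and \ref{lower} we assume \eqref{req} and
\begin{equation}\label{type}
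b\text{ is of type }\kappa\text{ in case (I)},\qquad\beta\text{ is of type }\kappa\text{ in case (II)}.
\end{equation}
We split $\tilde b=b^0+b^1$, with $b^0=0$ in case (I) and $b^0=\tilde\alpha$ in case (II).

Fix a grid $t_j=t_0+j\tau$ and a finite family of \emph{kicks}, that is, of times $s_k$ and vectors $\eta_k\in\R^n$, with
$$
\sum_k[\eta_k]_\kappa\leq(\lambda/100)^\kappa .
$$
Each kick is assigned to one step $[t_j,t_{j+1}]$ containing its time. All estimates are uniform with respect to the grid and the kicks.

\subsection{The phase on one step}
Let $I=[t',t'']$ be a step and let $\eta(t)$ be the sum of its kicks up to time $t$. For $x,x'\in\C^n$, let $X$ be the path from $x'$ to $x$ with velocity $v+\eta(t)$. Thus
$$
v=\tau^{-1}\Big(x-x'-\int_I\eta\,dt\Big).
$$
If $x,x'$ are near the reals and $|v|\leq10\lambda$, then for $t\in I$
\begin{equation}\label{fbound}
\Big|\int_{t'}^tb^1(X)\cdot\dot X\,ds\Big|\leq CF,\qquad\Big|\int_{t'}^tb^0(X)\cdot\dot X\,ds\Big|\leq CF_0 .
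\end{equation}
The second bound is trivial. For the first, let $x,x'$ be real and dilate time by the factor $N$. By \eqref{young} we get a polygon with $|\cdot|_\kappa\leq C\ell^\kappa$, and \eqref{type} applies. Lemma \ref{twoc} gives the complex case.

For a vector field $a$, consider on the paths from $x'$ to $x$ the action
$$
\mathcal S_a[\Gamma]=\int_I\Big(\frac12\dot\Gamma^2-a(\Gamma)\cdot\dot\Gamma\Big)dt+\sum_k\eta_k\cdot\Gamma(s_k).
$$
The free action $S^0(x,x')=\mathcal S_0[X]$ is a real quadratic polynomial with Hessian $O(N)$. For real $x,x'$ we set
$$
f(t,y)=\int_{t'}^tb^1(X+y)\cdot\dot X\,ds,\qquad Q=\int_I\sup_{y\in\C^n,\,|y|\leq2r}\big(1+|\nabla f(t,y)-\nabla\bar f(y)|\big)^2dt,
$$
where $\bar f$ is the mean of $f$ over $t\in I$. By \eqref{fbound}, $|\nabla f|\preceq F$ and $Q\preceq\tau F^2$.

\begin{lemma}\label{phase}
Let $x,x'$ be near the reals, with $|v|\leq6\lambda$, and let $\varrho=r\tau^{-1/2}$. Each of $\mathcal S_{\tilde b}$ and $\mathcal S_{b^0}$ has a unique critical path with $\|\dot\Gamma-\dot X\|_{L^2(I)}\leq\varrho/2$. Denote the critical values by $S=S^0+\Psi$ and $S^0+\Psi^0$, and the second path by $\Gamma^0$. They are holomorphic in $(x,x')$, and
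$$
|\Psi|\preceq F_0,\qquad|\Psi-\Psi^0|\preceq F .
$$
At real points $\Psi^0$ and $\Gamma^0$ are real, and the function $\Psi-\Psi^0+\int_{\Gamma^0}b^1$ and its gradient are $\preceq Q$.
\end{lemma}

\begin{proof}
Let $a$ be $\tilde b$, $b^0$ or $b^1$, and define $f_a$ like $f$. For $y\in H^1_0(I;\C^n)$, integration by parts gives
$$
\mathcal S_a[X+y]=S^0-f_a(t'',0)+\frac12\int_I\dot y^2dt-\mathcal B_a[y],
$$
$$
\mathcal B_a[y]=\int_I\big(a(X+y)-\nabla f_a(t,y)\big)\cdot\dot y\,dt .
$$
On the ball $\|\dot y\|_{L^2}\leq\varrho$ we have $|y|\leq r$, so $|\mathcal B_a|\preceq\tau^{1/2}F_0\varrho$. On the ball of half the radius, Cauchy's estimates give $\|\mathcal B_a'\|\preceq\tau^{1/2}F_0\ll\varrho$ and $\|\mathcal B_a''\|\preceq\tau F_0\ll1$. The contraction principle yields the critical paths, their holomorphy, the reality of $\Gamma^0$ and the bound for $\Psi$.

Now fix real endpoints, and move them by at most $r$ in $\C^n$. This adds to $X$ an affine path $Y$ with $|Y|\leq r$ and $\|\dot Y\|_{L^2}\leq2\varrho$. The new $\mathcal B_{b^1}[y]$ is the difference of the values of $\int(b^1(X+z)-\nabla f(t,z))\cdot\dot z\,dt$ at $z=Y+y$ and at $z=Y$. These two paths have the same endpoints, so we may replace $f$ by $f-\bar f$. Hence $|\mathcal B_{b^1}|\leq CQ^{1/2}\varrho$, and $\|\mathcal B_{b^1}'\|\leq CQ^{1/2}$ on the smaller ball. The two critical paths therefore differ by $O(Q^{1/2})$, and $S=\mathcal S_{\tilde b}[\Gamma^0]+O(Q)$. This gives the last assertion, the gradient being handled by Cauchy's estimates. Finally $|\int_{\Gamma^0}b^1|\leq CF+CQ^{1/2}\varrho\preceq F$.
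\end{proof}

It follows that $|\Im S''|\preceq F$ at real points, and that $|S'''|\preceq F_0$. We fix $M=r^{-C_1}(F+\mu F_0)\ll N$ with $C_1$ so large that
\begin{equation}\label{hess}
|S''(p+iy)-\Re S''(p)|\leq rM\quad\text{for real }p,y\text{ with }|y|\leq C(\mu+\sqrt M/N).
\end{equation}
By Taylor's formula, for $|y|\leq C\mu$,
\begin{equation}\label{taylor}
\begin{aligned}
\Im S(p+iy)&=\Im S(p)+y\cdot\nabla\Re S(p)+O(M\mu^2),\\
\nabla S(p+iy)&=\nabla S(p)+i\Re S''(p)\,y+O(M\mu).
\end{aligned}
\end{equation}
Note that $NM\mu^2\preceq\E$ and $N\log\lambda\preceq\E$.

\subsection{The kernel on one step}
Let $\chi$ be the convolution of the characteristic function of $\{|\xi|\leq\lambda\}$ with the probability density proportional to $\exp(-\sum_i(\tau\xi_i)^4)$. It is entire, and uniformly bounded for $|\Im\xi|\leq N$. Since $\nu<3/5$, in this strip
\begin{equation}\label{chi}
|\chi-1|\leq e^{-\lambda^{3/2}}\ \text{ if }|\xi|\leq\lambda/2,\qquad|\chi|\leq e^{-|\xi|^{3/2}}\ \text{ if }|\xi|\geq2\lambda .
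\end{equation}

Let $c_0(t,x)$ be a fixed potential, bounded and holomorphic for $|\Im x|\leq1$. For $t\in I$ let $U(t)$ be the evolution from time $t'$ under $D_t+\tilde H+c_0$, with the operator $e^{i\eta_kx}W_k$ applied at each time $s_k$. We allow two cases.
\begin{itemize}
\item All $W_k$ equal $1$. Then we set $\Pi=1$.
\item There are at most $\lambda$ kicks, and $W_k=w_k(x)+e_k(x)\cdot D$ with holomorphic coefficients. Then $\Pi=\prod|W_k|$, where $|W_k|=C_2\sup_{|\Im x|\leq1}(|w_k|+\lambda^2|e_k|)$ and $C_2$ is a large constant.
\end{itemize}
For several steps, $\Pi$ denotes the product over all of them. The next result is proved in the Appendix.

\begin{proposition}\label{kernel}
The operator $K=U(t'')\chi(D)$ has a kernel $K(x,x')$ which is holomorphic near the reals, and the following hold.
\begin{itemize}
\item[(a)] If $|v|\leq5\lambda$, then $K=(2\pi i\tau)^{-n/2}Ae^{iS}$ with $|A|\preceq\Pi$. If all $W_k=1$ and $|v|\leq\lambda/4$, then $|A-1|\leq1/2$.
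\item[(b)] If $|v|\geq3\lambda$, then $|K|\leq\Pi\,|e^{iS^0}|\,e^{-r|v|/4}$.
\item[(c)] $\|U(t)\chi(D)w\|_\rho\leq\Pi\exp(C\rho\lambda^\delta+r^{-C}F_0)\|w\|$ for $t\in I$ and $0\leq\rho\leq1$.
\end{itemize}
\end{proposition}

\subsection{Comparison of the phase with the rays}
An index $j$ now refers to the step $[t_j,t_{j+1}]$, with $(x,x')=(x_{j+1},x_j)$. A \emph{chain} is a sequence of real points $x_{j_1},\dots,x_{j_2}$ with $j_2-j_1\leq N$ and $|v_j|\leq5\lambda$ in each step. It determines a polygon $X$, obtained by joining the paths above. By \eqref{bvp} it also determines a ray $\Gamma$ with $\Gamma(t_j)=x_j$, at rest before $t_{j_1}$ and after $t_{j_2}$. The jumps of $\Gamma$ are the kicks and some additional jumps $\zeta_j$ at the times $t_j$. We write
$$
\Phi=\sum_jS_j(x_{j+1},x_j),\qquad\partial_j=\nabla_{x_j}.
$$

The bound $\sum Q_j\preceq F^2$ is too weak for our purposes. We improve it by testing \eqref{type} on perturbations of $X$. For an interval $J$, let $d_J(y)$ be the mean of $\nabla f(t,y)$ over the right half of $J$ minus its mean over the left half. Here $f$ is computed along $X$ from any initial time.

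\begin{lemma}\label{tents}
Let $\Xi=1+\tau^{1+\kappa}|X|_\kappa$ and $1/\lambda\leq h\leq2\tau$. For any family of consecutive intervals $J$ of length $h$ in $[t_{j_1},t_{j_2}]$,
$$
\sum_J\sup_{|y|\leq2r}|d_J(y)|\preceq h^{-1}F^\kappa\,\Xi .
$$
Moreover $\sum_jQ_j\preceq F^{1+\kappa}\Xi$.
\end{lemma}

\begin{proof}
Let $T_J$ be the tent function of height $1$ on $J$, and let $e_J$ be real unit vectors. Let $w(y,\zeta)$ be the integral of $b^1$ along $X+y+\zeta\sum e_JT_J$, over the union of the intervals.

Take $y,\zeta$ real with $|\zeta|\leq1$, and set $q=\lceil F\rceil$, so that $qh\leq1$. Divide the intervals into at most $2/(qh)$ groups of at most $q$ consecutive ones. On each group, dilate time by the factor $1/(qh)$. We obtain a polygon with initial and final speed $O(q\ell)$. It has $O(q)$ jumps of size $O(q)$ coming from the tents, and the jumps of $X$ in the group multiplied by $qh$. Since $(q\ell)^\kappa\leq q^{1+\kappa}$, \eqref{type} and \eqref{young} give
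$$
|w(y,\zeta)|\leq C\frac{q^{1+\kappa}}{qh}+C(qh)^\kappa|X|_\kappa\leq Ch^{-1}F^\kappa\,\Xi .
$$
By Lemma \ref{twoc}, $|\partial_\zeta w(y,0)|\preceq h^{-1}F^\kappa\Xi$ for complex $y$ with $|y|\leq3r$. On the other hand, integration by parts gives
\begin{equation}\label{tentder}
\partial_\zeta w(y,0)=\sum_J\big(e_J\cdot d_J(y)+O(1)\big).
\end{equation}
The vectors $e_J$ are arbitrary, so $\sum_J|d_J(y)|\preceq h^{-1}F^\kappa\Xi$ for each such $y$. The mean value inequality allows us to take the supremum inside the sum.

On a step, the Haar expansion in $t$ writes $\nabla f-\nabla\bar f$ as the sum of $\pm d_J/2$ over the dyadic subintervals $J\ni t$ with $|J|\geq1/\lambda$, plus a remainder. The remainder is $\preceq1$, since $|\partial_t\nabla f|\preceq\lambda$. There are $O(\log\lambda)$ dyadic lengths, hence
$$
\sum_j\int_{t_j}^{t_{j+1}}\sup_{|y|\leq2r}\big(1+|\nabla f-\nabla\bar f|\big)\,dt\preceq F^\kappa\,\Xi .
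$$
The integrand is $\preceq F$, and the bound for $\sum Q_j$ follows.
\end{proof}

\begin{proposition}\label{compare}
For a chain, let $\Sigma'=\sum_{j_1<j<j_2}|\partial_j\Re\Phi|$. Then
$$
\Big|\Im\Phi+\int_\Gamma\beta\Big|+\mu\sum_{j_1\leq j\leq j_2}|\zeta_j+\partial_j\Re\Phi|\leq r^{-C}\E+r\mu\Sigma' .
$$
\end{proposition}

\begin{proof}
The jump of $X$ at an interior grid point, apart from kicks, is $-\partial_j\sum S^0_i$. Its size is at most $|\partial_j\Re\Phi|+N$. Using $[z]_\kappa\leq N^\kappa(1+\tau|z|)$ and $\tau^{1+\kappa}\lambda^\kappa=\tau F\leq1$, we get
$$
\Xi\leq C(1+\tau^2\Sigma').
$$
On each step $\Gamma$ agrees with $\Gamma^0$ up to $O(\lambda^{-\infty})$. The derivatives of an action at the endpoints are the momenta. Therefore $\partial_j\sum(S_i^0+\Psi_i^0)=-\zeta_j+O(1)$.

By Lemma \ref{phase}, $\Phi$ differs from $\sum(S_i^0+\Psi_i^0)-\int_{\Gamma^0}b^1$ by terms whose values and gradients have total size $\preceq\sum Q_j\preceq F^{1+\kappa}\Xi$. In case (II), $\int_{\Gamma^0}b^1$ is purely imaginary, so it does not contribute to $\Re\Phi$. In case (I) we have $\Gamma^0=X$, and moving an interior point $x_j$ adds to $X$ a tent on $[t_{j-1},t_{j+1}]$. We apply \eqref{tentder} and Lemma \ref{tents} with $h=2\tau$, separately for even and odd $j$. This gives $\sum_j|\partial_j\int_Xb^1|\preceq NF^\kappa\Xi$, the two endpoint terms being $\preceq F$.

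Altogether the left-hand side of the statement is $\preceq\E+(F^{1+\kappa}\tau^2+\mu\tau F^\kappa)\Sigma'$. We conclude by \eqref{req}.
\end{proof}

\section{Sufficiency of the condition \eqref{B}}\label{suff}

\begin{proposition}\label{upper}
Let $c_0=0$ and $\E\ll\lambda^\delta\ll\mu\lambda$. Suppose that, for some $0\leq B\leq\lambda^\delta$, the ray of every chain satisfies
\begin{equation}\label{hypB}
\int_\Gamma\beta\leq B+\frac\mu4\sum_{j_1<j<j_2}|\zeta_j| .
\end{equation}
Let $\mathcal K=K_{N'-1}\cdots K_0$ with $N'\leq N$, and let $\hat g$ be supported in $|\xi|\leq\lambda/100$. Then
$$
\|\mathcal Kg\|\leq\Pi\,e^{B+r^{-C}\E}\|g\|,\qquad\|(1-\chi(D))\mathcal Kg\|_1\leq\Pi\,e^{-\mu\lambda/C}\|g\| .
$$
\end{proposition}

\begin{proof}
We split frequency space into unit cubes. It suffices to estimate
\begin{equation}\label{pathint}
\int g_0(x_0)\,w(x_{N'})\,e^{ikx_0-ik'x_{N'}}\prod_jK_j(x_{j+1},x_j)\,dx_0\cdots dx_{N'},
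\end{equation}
where $k,k'\in\Z^n$, $|k|\leq\lambda/50$, and $g_0,w$ are Schwartz functions with spectrum in the unit cube. The function $w^*(x)=\sup_{|y|\leq1}|w(x+iy)|$ satisfies $\|w^*\|\leq C\|w\|$, and likewise for $g_0$.

Choose a smooth $\vartheta(v)$ equal to $1$ for $|v|\leq4$ and to $0$ for $|v|\geq5$. On real points put
$$
\phi=kx_0-k'x_{N'}+\sum_j\big(S^0_j+\vartheta(v_j/\lambda)\Re\Psi_j\big),\qquad y_j=\mu\frac{\partial_j\phi}{\langle\partial_j\phi\rangle}.
$$
By Stokes' theorem we may integrate in \eqref{pathint} over the contour $x_j+iy_j$. The required decay comes from $g_0$ and from Proposition \ref{kernel}(b), since $\mu\ll r$. The Jacobian is at most $\lambda^{CN}$, by Hadamard's inequality.

Call a step \emph{slow} if $|v_j|\leq4\lambda$ and \emph{fast} otherwise. Set
$$
\Sigma=\sum_{j=0}^{N'}|\partial_j\phi|,\qquad V=\sum_{\rm fast}|v_j| .
$$
We use Proposition \ref{kernel}(a) and \eqref{taylor} on slow steps, and Proposition \ref{kernel}(b) on fast steps. Since $y_j\cdot\partial_j\phi\geq\mu|\partial_j\phi|-\mu$, the new integrand is at most
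$$
\Pi\,g_0^*(x_0)\,w^*(x_{N'})\exp\Big(r^{-C}\E-\sum_{\rm slow}\Im S_j(x_{j+1},x_j)-\mu\Sigma-\frac r5V\Big).
$$

Each maximal run of slow steps is a chain, and $\partial_j\phi=\partial_j\Re\Phi$ at its interior points. By Proposition \ref{compare} and \eqref{hypB}, its contribution to $-\sum\Im S_j$ is at most $B+r^{-C}\E+\frac\mu2\Sigma'$. Every run but the first follows a fast step, and $B+r^{-C}\E\ll r\lambda$. So the exponent is at most
\begin{equation}\label{expo}
B+r^{-C}\E-\frac\mu2\Sigma-\frac r6V .
\end{equation}
The factor $e^{-rV/12}$ is a product of functions of $x_{j+1}-x_j$, each with integral at most $\lambda^C$. Young's inequality then bounds \eqref{pathint} by $\Pi e^{B+r^{-C}\E}\|g_0\|\|w\|$.

Suppose now that $|k'|\geq\lambda/4$. We claim that $|k'|\leq C(\Sigma+V)$. If some step is fast, this follows from $|k'|\leq|\partial_{N'}\phi|+|v_{N'-1}|+\lambda$. Otherwise we have a single chain. The speed is constant between jumps, so $|\zeta_{N'}|\leq\sum_{j<N'}|\zeta_j|+\lambda/100$. Proposition \ref{compare} gives
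$$
|k'|\leq|k|+\lambda/100+2\Sigma+r^{-C}\E/\mu\leq2\Sigma+\lambda/20,
$$
which proves the claim. Hence \eqref{expo} provides an additional factor $e^{-\mu|k'|/C}$. Both estimates follow on summing over $k,k'$ and using \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
In case (I), condition \eqref{B} for a polygon and its reverse gives \eqref{type} with $\kappa=\delta$. In case (II), Lemma \ref{magpol} gives it with $\kappa=\kappa_*$. Take the parameters of Lemma \ref{param} and the coarse approximation, and set $R=(\lambda/100)^\delta$. If the kicks satisfy $\sum\langle\eta_k\rangle^\delta\leq R$, then by \eqref{young} the ray of a chain has
$$
|\Gamma|_\delta\leq CR+C\E+\mu\sum_{j_1<j<j_2}|\zeta_j| .
$$
So \eqref{hypB} holds with $B=o(R)$.

\emph{Approximate solutions.} By \eqref{dec},
$$
H+c=\tilde H+\sum_{k\in\Z^n}e^{ikx}W_k(t),\qquad\sum_ke^{2\rho_0\langle k\rangle^\delta}\int_0^1|W_k(t)|\,dt\leq C,
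$$
with $\rho_0>0$ and $C$ independent of $\lambda$. The factor $\lambda^2$ in $|W_k|$ is harmless, because first order terms occur only for $|k|>r^{-1/2}$.

Let the grid start at $t_0=s\in[0,1]$, and let $\hat g$ be supported in $|\xi|^\delta\leq R$. For a finite, possibly empty, sequence $\mathbf k=(k_1,\dots,k_m)$ put $|\mathbf k|=\sum\langle k_i\rangle^\delta$. Evolve $g$ from $s$ to $t$ under $\tilde H$, applying $\chi(D)$ at each grid time and $-ie^{ik_ix}W_{k_i}(s_i)$ at the times $s_i$. Let $u_{\mathbf k}(t)$ be the integral of the result over $s<s_1<\dots<s_m<t$. Summing over $\mathbf k$ and integrating over ordered times produces an exponential series. So Propositions \ref{upper} and \ref{kernel}(c) give
\begin{equation}\label{dyson}
\sum_{|\mathbf k|\leq R}e^{\rho_0|\mathbf k|}\|u_{\mathbf k}(t)\|_\rho\leq e^{C\rho R+o(R)}\|g\|,\qquad0\leq\rho\leq1 .
\end{equation}
Let $u=\sum_{|\mathbf k|\leq R}u_{\mathbf k}$. Between grid times,
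$$
P_cu=\sum_{|\mathbf k|\leq R<|\mathbf k|+\langle k\rangle^\delta}e^{ikx}W_k(t)u_{\mathbf k}(t).
$$
We have $\|e^{ikx}W_kw\|_\rho\leq C_\rho e^{\rho\langle k\rangle^\delta}|W_k|\,\|w\|_{2\rho}$. Thus, for a fixed small $\rho_1>0$, this sum has norm at most $e^{-\rho_0R/2}\|g\|$ in $L^1(H_{\rho_1})$.

By Proposition \ref{upper}, the jumps of $u$ at the grid times, including $(\chi(D)-1)g$, are $O(e^{-\mu\lambda/C}\|g\|)$ in $H_1$. Subtract from $u$ the step function of $t$ with these jumps, and call the result $E_R(t,s)g$. It is continuous in $t$, measurable in $s$, and equal to $g$ at $t=s$. For large $R$,
$$
\|E_R(t,s)g\|_\rho\leq e^{C\rho R+o(R)}\|g\|,\qquad\int_s^1\|P_cE_R(t,s)g\|_{\rho_1}dt\leq e^{-\rho_0R/3}\|g\| .
$$

\emph{Existence.} Let $R_i=2^iR_0$ with $R_0$ large. Split a general $g$ into a piece $g_0$ with spectrum in $|\xi|^\delta\leq R_0$ and pieces $g_i$ with spectrum in $R_{i-1}<|\xi|^\delta\leq R_i$. Put $E(t,s)g=\sum_iE_{R_i}(t,s)g_i$. We may assume $\rho\leq\rho_1$. Then $E(t,s)$ is uniformly bounded from $H_\rho$ to $H_{\rho/(4C)}$, and $\int_s^1\|P_cE(t,s)g\|_\rho\,dt\leq\frac12\|g\|_\rho$. We seek the solution in the form
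$$
u(t)=E(t,0)g+i\int_0^tE(t,s)h(s)\,ds .
$$
Then \eqref{CP} becomes a Volterra equation for $h\in L^1(H_\rho)$, whose operator has norm at most $1/2$. Its Neumann series gives existence and \eqref{energy}.

\emph{Uniqueness.} After time reversal, the transpose of $P_c$ is an operator of the same form with coefficient $-b$. Its rays are the reversed rays of $b$, with the same value of $|\Gamma|_\delta$. So it satisfies \eqref{B} as well. Existence for this operator gives uniqueness for $P_c$ by duality.
\end{proof}

\section{Necessity of the condition \eqref{B}}\label{nec}

In this section $b\in G^{s_*}$, the problem is well-posed for every potential, and we use the fine approximation. Fix $0<\eps\leq1/4$. Let $\mathcal M$ be the Banach space of the functions $a(x)=\int e^{ix\zeta}d\mathfrak m(\zeta)$ with
$$
\|a\|_{\mathcal M}=\int e^{\eps\langle\zeta\rangle^\delta}d|\mathfrak m|(\zeta)<\infty .
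$$
The elements of $L^1(0,1;\mathcal M)$ are potentials.

For $t\geq s$ define $\mathcal U_c(t,s)g$ as $g$ plus the solution of \eqref{CP} with zero datum and $f=-1_{t>s}(H+c)g$. This is the propagator of $P_c$. It maps each $H_\rho$ into some $H_{\rho'}$ and is strongly continuous in $(t,s)$. By uniqueness, Duhamel's formula holds.

\begin{lemma}\label{baire}
There are $C$ and a potential $c_0$, bounded and holomorphic for $|\Im x|\leq1$, such that $\mathcal U=\mathcal U_{c_0}$ satisfies
$$
\|\mathcal U(t,s_m)a_m\,\mathcal U(s_m,s_{m-1})\cdots a_1\,\mathcal U(s_1,s)g\|\leq C(Cm)^m\prod_k\|a_k\|_{\mathcal M}\,\|g\|_{2\eps}
$$
for all $m$, all $a_k\in\mathcal M$ and $0\leq s\leq s_1\leq\dots\leq s_m\leq t\leq1$.
\end{lemma}

\begin{proof}
For each integer $q$, consider the set of $c\in L^1(0,1;\mathcal M)$ for which \eqref{energy} holds with $\rho=\eps$, $\rho'=1/q$ and $C=q$. It is closed, as one sees by taking weak limits of solutions. These sets cover the space. By Baire's theorem one of them contains a ball, of radius $2R_0$ say. By density we may take for its centre $c_0$ a step function of $t$ whose values have compact spectrum. On this ball $\|\mathcal U_c(t,s)g\|\leq C\|g\|_{2\eps}$.

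By continuity we may assume that the times are distinct. Let $\varphi_k$ be probability densities concentrated near $s_k$, and take
$$
c=c_0+\sum_kz_k\varphi_k(t)a_k(x),\qquad|z_k|\leq\frac{R_0}{m\|a_k\|_{\mathcal M}} .
$$
Iterating Duhamel's formula finitely many times gives the Taylor expansion of $\mathcal U_c(t,s)g$ in $z$ at each point. In particular this function is holomorphic. As the $\varphi_k$ tend to Dirac masses, its coefficient of $z_1\cdots z_m$ tends to $(-i)^m$ times the vector to be estimated. Cauchy's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{lower}
For large $\lambda$, every ray with $|\Gamma|_\kappa\leq(r^3\lambda)^\kappa$ satisfies
$$
\int_\Gamma\beta\leq4\eps|\Gamma|_\delta+r^{-C}\E .
$$
\end{proposition}

\begin{proof}
We use the grid $t_j=j\tau$, $0\leq j\leq N$, the potential $c_0$ of Lemma \ref{baire}, and $W_k=1$. Put $x_j^0=\Gamma(t_j)$, and for $\mathbf x=(x_0,\dots,x_N)$ define
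$$
\mathcal J(\mathbf x)=-\Im\Phi(\mathbf x)-\mu\sum_{j=0}^N\langle\partial_j\Re\Phi(\mathbf x)\rangle .
$$

\emph{Step 1: choice of the kicks.} First take as kicks all the jumps of $\Gamma$. The ray of the chain $\mathbf x^0$ is then $\Gamma$, and all $\zeta_j$ vanish. Proposition \ref{compare} gives $\mathcal J(\mathbf x^0)\geq\int_\Gamma\beta-r^{-C}\E$.

We now discard the kicks with $|\eta_k|\leq1/r$. Let $\sigma_j$ be the sum of their sizes in step $j$, so that $\sum\sigma_j\leq|\Gamma|_\delta/r$. Multiply those of step $j$ by a parameter $s$, keeping the endpoints fixed. For real $s$ within $1/(\tau\sigma_j)$ of $[0,1]$, the proof of \eqref{fbound} is unchanged, since $|\cdot|_\kappa$ of the dilated polygon grows by $O(1)$. By Lemma \ref{twoc}, estimate \eqref{fbound} persists for complex $s$ within $r/(\tau\sigma_j)$ of $[0,1]$. Hence $\Psi_j$ is holomorphic in $s$ and $\preceq F_0$ there.

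As $s$ goes from $1$ to $0$, $\Psi_j$ and $\nabla\Psi_j$ therefore change by $\preceq\tau F_0\sigma_j$. The function $S_j^0$ stays real, and its gradient changes by $O(\sigma_j)$. So $\mathcal J(\mathbf x^0)$ changes by $\preceq(\tau F_0+\mu)|\Gamma|_\delta$. From now on only the remaining kicks are used. Their number is at most $r^\delta|\Gamma|_\delta$, and
\begin{equation}\label{J0}
\mathcal J(\mathbf x^0)\geq\int_\Gamma\beta-r|\Gamma|_\delta-r^{-C}\E\geq-Cr^3\lambda .
\end{equation}

\emph{Step 2: a complex base point.} Let $\mathbf p$ maximize $\mathcal J(\mathbf x)-\frac M2|\mathbf x-\mathbf x^0|^2$ on the set where $|x_j-x_j^0|\leq r^3\ell$ for all $j$. On this set all speeds are $O(r^3\lambda)$. By Lemma \ref{phase}, $|\Im\Phi|\leq Cr^3\lambda+r^{-C}F^2\leq Cr^3\lambda$ there. With \eqref{J0} we obtain
\begin{equation}\label{disp}
M|\mathbf p-\mathbf x^0|^2\leq Cr^3\lambda .
\end{equation}
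Since $\lambda/M\ll\ell^2$ by \eqref{req}, $\mathbf p$ is an interior point. Set
$$
y_j=\mu\frac{\partial_j\Re\Phi(\mathbf p)}{\langle\partial_j\Re\Phi(\mathbf p)\rangle},\qquad\mathbf z=\mathbf p+i\mathbf y,\qquad\xi_j=\partial_j\Phi(\mathbf z).
$$
The equation for the critical point is $\nabla\Im\Phi(\mathbf p)+\Re\Phi''(\mathbf p)\mathbf y=-M(\mathbf p-\mathbf x^0)$. So \eqref{taylor} gives
\begin{equation}\label{xi}
\xi_j=\partial_j\Re\Phi(\mathbf p)-iM(p_j-x_j^0)+O(M\mu).
\end{equation}
Let $K(\mathbf x)=\prod_jK_j(x_{j+1},x_j)$. By Proposition \ref{kernel}(a) and \eqref{taylor},
\begin{equation}\label{Kz}
\log|K(\mathbf z)|\geq\mathcal J(\mathbf p)-r^{-C}\E .
\end{equation}

\emph{Step 3: Fourier inversion.} Consider
$$
Z(\mathbf w)=\frac{K(\mathbf z+\mathbf w)}{K(\mathbf z)}\exp\Big(-\sum_j(Mw_j^2+i\xi_j\cdot w_j)\Big),\qquad|\Im w_j|\leq\mu':=\frac{\sqrt M}N .
$$
On one step, write $z=(z_{j+1},z_j)$ and $w=(w_{j+1},w_j)$. Then
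$$
|K_j(z+w)e^{-i\nabla S_j(z)\cdot w}|\leq\lambda^C|K_j(z)|\exp\big(\tfrac M8|w|^2+C\sqrt M|w|\big).
$$
For $|w|\leq\ell$ this follows from Proposition \ref{kernel}(a), \eqref{hess} and $|S''_j|\leq CN$. For $|w|\geq\ell$ we use $|K_j|\leq e^{r^{-C}F_0}|e^{iS^0_j}|$. The terms coming from $\Psi_j$ are then $\preceq F_0|w|\leq|w|^2$, and they are absorbed by $M|w|^2/8$.

Thus $|Z(\mathbf w)|\leq\lambda^{CN}e^{-M|\mathbf w|^2/2}$, and $|\hat Z(\omega)|\leq\lambda^{CN}e^{-\mu'\sum|\omega_j|}$. But $\int|\hat Z|\geq Z(0)=1$. Hence there is a real $\omega=(\omega_0,\dots,\omega_N)$ with
$$
\sum_j|\omega_j|\leq CN\log\lambda/\mu'\preceq N^2F^{-1/2},\qquad|\hat Z(\omega)|\geq\lambda^{-CN}.
$$
Define the Gaussians
$$
G_j(x)=\exp\big(-M(x-z_j)^2-i(\xi_j+\omega_j)\cdot(x-z_j)\big).
$$
Moving the contour back to the reals and using \eqref{Kz}, we find
\begin{equation}\label{Ilow}
\mathcal I:=\Big|\int K(\mathbf x)\prod_{j=0}^NG_j(x_j)\,d\mathbf x\Big|=|K(\mathbf z)\hat Z(\omega)|\geq e^{\mathcal J(\mathbf p)-r^{-C}\E}.
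\end{equation}

\emph{Step 4: upper bound for $\mathcal I$.} Put $\xi_j'=\Re\xi_j+\omega_j$. Then
$$
|\hat G_j(\zeta)|=(\pi/M)^{n/2}\exp\Big(\zeta\cdot y_j-\frac{|\zeta+\xi_j'|^2}{4M}+\frac{|\Im\xi_j|^2}{4M}\Big).
$$
By \eqref{xi} and the choice of $y_j$, we have $\mu|\xi'_j|-\xi'_j\cdot y_j\leq2\mu|\omega_j|+CM\mu^2+1$. Using \eqref{young} with $s=\mu$, we get $\|G_j\|_{\mathcal M}+\|G_j\|_1\leq e^{\gamma_j}$, where
$$
\gamma_j=\tfrac M2|p_j-x_j^0|^2+2\mu|\omega_j|+C\big(M\mu^2+\mu^{-\delta/(1-\delta)}+\log\lambda\big).
$$
Observe that
\begin{equation}\label{gam}
\sum_j\gamma_j\leq\tfrac M2|\mathbf p-\mathbf x^0|^2+r^{-C}\E .
\end{equation}

Let $\mathcal T_i(t)$ be the exact evolution under $P_{c_0}$ from $t$ to $t_i$, with the multipliers $e^{i\eta_kx}$ at the kicks and $G_j$ at the times $t<t_j<t_i$. There are at most $N+r^\delta|\Gamma|_\delta$ multipliers. By Lemma \ref{baire}, both $\|\mathcal T_i(0)G_0\|$ and the norm of $\mathcal T_i(t):H_{1/2}\to L^2$ are at most
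$$
\Lambda=\exp\Big(3\eps|\Gamma|_\delta+CN\log\lambda+\sum_{j<N}\gamma_j\Big).
$$
By \eqref{disp}, $\Lambda\leq e^{Cr^3\lambda}$.

Define $u_0=G_0$, $w_{j+1}=K_ju_j$ and $u_{j+1}=G_{j+1}w_{j+1}$. Then $\mathcal I=|\int G_Nw_N\,dx|$. Duhamel's formula gives
\begin{multline}\label{duh}
w_i=\mathcal T_i(0)G_0-\sum_{j<i}\mathcal T_i(t_j)(1-\chi(D))u_j\\
+i\sum_{j<i}\int_{t_j}^{t_{j+1}}\mathcal T_i(t)(H-\tilde H)U_j(t)\chi(D)u_j\,dt .
\end{multline}
Let $\Theta=\max\{1,\|w_1\|,\dots,\|w_N\|\}$. By \eqref{disp}, \eqref{xi} and \eqref{req}, $|\xi'_j|+|\Im\xi_j|^2/M\leq Cr^3\lambda$. So for real $x,x',y$ with $|y|\leq Cr$,
$$
|G_j(x+iy)|\leq\exp\big(Cr^3\lambda-\tfrac M2|x-p_j|^2\big).
$$
Likewise, Proposition \ref{kernel} gives
$$
|K_j(x+iy,x')|\leq\exp\big(Cr^3\lambda+N|x-p_{j+1}|+N|x'-p_j|\big).
$$
Apply these bounds to $G_0$ and to the kernels of $G_{j+1}K_jG_j$, recalling that $N^2/M\ll\lambda$. We obtain $\|e^{r|D|}u_j\|\leq e^{Cr^3\lambda}\Theta$ for all $j$. By \eqref{chi}, $\|(1-\chi(D))u_j\|_{1/2}\leq e^{-r\lambda/4}\Theta$.

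The last sum in \eqref{duh} is smaller still, by \eqref{fine} and Proposition \ref{kernel}(c). Therefore $\Theta\leq\Lambda(1+e^{-r\lambda/5}\Theta)$, which implies $\Theta\leq2\Lambda$. It follows that $\mathcal I\leq2\Lambda e^{\gamma_N}$. Together with \eqref{Ilow} and \eqref{gam}, this yields
$$
\mathcal J(\mathbf x^0)\leq\mathcal J(\mathbf p)-\tfrac M2|\mathbf p-\mathbf x^0|^2\leq3\eps|\Gamma|_\delta+r^{-C}\E .
$$
We conclude by \eqref{J0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Given a large $L$, define $\lambda$ by $r^3\lambda=L$.

\emph{Case} (I). Suppose that $\beta$ is of type $\kappa\in[\delta,1]$, as is true for $\kappa=1$. Then \eqref{type} holds. Let $\kappa'=\max\{\delta,\kappa-\eps_0\}$, and let $\Gamma$ be a polygon with $|\Gamma|_{\kappa'}=L^{\kappa'}$. By \eqref{mono}, Proposition \ref{lower} and Lemma \ref{param}(i),
$$
\int_\Gamma\beta\leq4\eps|\Gamma|_\delta+o(L^{\kappa'}).
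$$
The same holds for the reversed polygon, so $\beta$ is of type $\kappa'$. After finitely many repetitions $\kappa'=\delta$. Since $\eps$ is arbitrary, the inequality then gives \eqref{B}.

\emph{Case} (II). We first take $\kappa=1$. Proposition \ref{lower} and Lemma \ref{param}(iii) give the hypothesis of Lemma \ref{magpol}, so \eqref{type} holds with $\kappa=\kappa_*$. Now let $|\Gamma|_\delta=L^\delta$. By \eqref{mono}, Proposition \ref{lower} and Lemma \ref{param}(ii), $\int_\Gamma\beta\leq4\eps|\Gamma|_\delta+o(L^\delta)$. This gives \eqref{B}.
\end{proof}

\section{The threshold given by line integrals}\label{lines}

\begin{proof}[Proof of Theorem \ref{root}]
(i) Assume \eqref{line}. We claim that, for a polygon $\Gamma$ with speed $O(\lambda)$, for $1/\lambda\leq h\leq1$ and for $\eps>0$,
\begin{equation}\label{interp}
\Big|\int_\Gamma\beta\Big|\leq C_\eps\lambda^\eps(\lambda h)^\sigma\Big(h^{-1}+\sum_k\min\{1,h|\eta_k|\}\Big).
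\end{equation}
We may assume that $h$ is dyadic. For dyadic $h'\leq h$, let $\Gamma_{h'}$ be the affine interpolant of $\Gamma$ with mesh $h'$. Then $|\int_{\Gamma_h}\beta|\leq Ch^{-1}(\lambda h)^\sigma$, and $\int_{\Gamma_{h'}}\beta\to\int_\Gamma\beta$ as $h'\to0$.

In passing from $h'$ to $h'/2$, the midpoint of the segment over an interval $J$ moves by a vector $w$ with $|w|\leq h'\sum_{s_k\in J}|\eta_k|$. Let $\Delta(w)$ be the resulting change of the integral. By \eqref{line}, $|\Delta|\leq C(\lambda h)^\sigma$ at this $w$ and on the ball of radius $2$. On that ball every derivative of $\Delta$ is $O(\lambda)$, and $\Delta(0)=0$. Interpolation of derivatives gives $|\Delta(w)|\leq C_\eps\lambda^{\eps/2}(\lambda h)^\sigma\min\{1,|w|\}$. Summing over $J$ and $h'$ costs a factor $\log\lambda$, and \eqref{interp} follows.

Now let $|\Gamma|_\delta=\lambda^\delta$ and $h=\lambda^{-\delta/(1+\delta)}$. Since $\min\{1,h|\eta|\}\leq h^\delta[\eta]_\delta$, we get
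$$
\Big|\int_\Gamma\beta\Big|\leq C_\eps\lambda^{\eps+(\sigma+\delta)/(1+\delta)} .
$$
If $\sigma<\delta^2$ this is $o(\lambda^\delta)$ for small $\eps$, and Theorem \ref{main}(a) applies.

(ii) Let $d=\sqrt\sigma$. Choose $\varphi\in\bigcap_{s>1}G^s(\R)$ with $0\leq\varphi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For an integer $q\geq1$ put $L=q^{1/d}$ and
$$
\beta_q(x)=L^{\sigma-1}\,\varphi\Big(\frac{x_1}{qL}\Big)\,\varphi\Big(x_2-\frac{x_1^2}{L^2}\Big)\prod_{i\geq3}\varphi(x_i)\;(1,0,\dots,0).
$$
These fields are bounded in each $G^s$, $s>1$, uniformly in $q$. On any line, the values of $x_1$ for which $|x_2-x_1^2/L^2|\leq2$ form a set of measure at most $CL$. So the integral of $\beta_q$ on a segment of length $l$ is at most $L^{\sigma-1}\min\{l,CL\}\leq Cl^\sigma$ in absolute value.

Let $\beta$ be a sum of translates of the $\beta_q$, supported in distant balls such that no line meets three of them. Such balls are chosen inductively. The lines meeting two of the earlier balls stay near finitely many cones of small total aperture, and the next ball is placed far away in another direction. Then $\beta$ satisfies \eqref{line}.

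Let $\Gamma_q$ be the polygon through the points $(jL,j^2,0,\dots,0)$ at the times $j/q$, $0\leq j\leq q$, translated with $\beta_q$. All the cutoffs equal $1$ on it, so
$$
\int_{\Gamma_q}\beta=qL^\sigma=q^{1+d}.
$$
Its initial and final speeds are $O(qL)$, and it has $q-1$ further jumps of size $2q$. For $\delta\leq d$ we get $|\Gamma_q|_\delta\leq C(qL)^d+Cq^{1+d}\leq Cq^{1+d}$. So \eqref{B} fails, and Theorem \ref{main}(b) applies.

(iii) Now $\delta=\sqrt\sigma$. By the proof of (i), $\beta$ is of type $\kappa$ for every $\kappa>\delta$. In Lemma \ref{param}(i), take $\eps_1$ small and then $\kappa$ so close to $\delta$ that
$$
\E\ll\lambda^\delta\ll\mu\lambda,\qquad\nu'<\frac{\delta(1-\delta)}{1+\delta}.
$$
We use the fine approximation and no kicks. For $h=\lambda^{\eps'-\delta/(1+\delta)}$ with $\eps'>0$ small, we have $(\lambda h)^\sigma h^{-1}\ll\lambda^\delta$ and $(\lambda h)^\sigma h\ll\mu$. Thus \eqref{interp} gives \eqref{hypB} with $B=o(\lambda^\delta)$. The proof of Theorem \ref{main}(a) now applies with the empty sequence $\mathbf k$ alone, because $(H-\tilde H)u$ is negligible by \eqref{fine}. It applies equally to $-b$, which gives uniqueness.
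\end{proof}

\begin{remark}
Some cases are not settled here. We have no criterion for arbitrary $\alpha$ when $\theta\geq8/7$; this number comes from Lemma \ref{param} and is not claimed to be optimal. The assumption $b\in G^{s_*}$ serves to obtain \eqref{fine}, and we do not know whether necessity holds for all $b\in G^\theta$. The dilations in \eqref{fbound} and Lemma \ref{tents} use the fact that $b$ does not depend on $t$. Finally, the argument does not cover $p$-evolution equations with $p\geq3$.
\end{remark}

\section{Appendix}

We prove Proposition \ref{kernel}.

\emph{Step 1: a linear estimate.} We use Ovsyannikov's method, cf.\ \cite{Tr}. Consider on $I$ the equation
\begin{equation}\label{lin}
D_tA+\tfrac12D^2A+V\cdot DA+V_0A=0,
\end{equation}
with $V,V_0$ bounded and holomorphic near the reals, and $\tau\sup|V|\ll1$. Let $|A|_\sigma=\sup_{|y|\leq\sigma}\|A(\cdot+iy)\|$. The free propagator preserves these norms, and $|DA|_{\sigma'}\leq C|A|_\sigma/(\sigma-\sigma')$.

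On an interval of length $h$, the terms of the Duhamel series with $j$ factors $V\cdot D$ have total norm, from $|\cdot|_\sigma$ to $|\cdot|_{\sigma'}$, at most
$$
e^{h\sup|V_0|}\,\frac1{j!}\Big(\frac{Cjh\sup|V|}{\sigma-\sigma'}\Big)^j .
$$
So \eqref{lin} is uniquely solvable. Its propagator has norm at most $2e^{h\sup|V_0|}$ if the width is reduced by $Ch\sup|V|$. An operator $w+e\cdot(p+D)$, with $p$ bounded and holomorphic, has norm at most $\sup|w|+C(\lambda^2+\sup|p|)\sup|e|$ if the width is reduced by $\lambda^{-2}$. With at most $\lambda$ such operators inserted, the total loss of width on $I$ is $o(r)$.

To treat the datum $A(t')=1$, conjugate by the weights $(1+(y-y_0)^2)^{-n}$, $y_0\in\R^n$. This adds $O(1)$ to $V$ and $O(1+|V|)$ to $V_0$. We conclude that, near the reals,
\begin{equation}\label{ovs}
|A|\preceq\Pi\exp\big(\tau\sup|V_0|+\sup|p|/\lambda\big).
\end{equation}
If there are no insertions and $\tau\sup|V_0|\ll1$, the equation for $A-1$ gives $|A-1|\ll1$.

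\emph{Step 2: plane waves.} Let $\tau\xi$ be near the reals, and put
$$
p(t)=\xi+\eta(t),\qquad X_\xi(t)=\int_{t'}^tp\,ds,\qquad\varphi=p(t)\cdot x-\frac12\int_{t'}^tp^2ds .
$$
Then $U(t)e^{i\xi x}=e^{i\varphi}u(t,x-X_\xi(t),\xi)$, where $u(t',y,\xi)=1$ and
$$
\big(D_t+\tfrac12(D_y+\tilde b)^2+p\cdot\tilde b+c_0\big)u=0 .
$$
The coefficients are evaluated at $X_\xi(t)+y$, and $W_k$ acts as $w_k+e_k\cdot(p+D_y)$. By Step 1, $u$ is holomorphic in $(y,\xi)$ and $|u|\leq\Pi e^{C(\lambda+|\xi|)}$. With \eqref{chi} this gives
\begin{equation}\label{far}
|\chi u|\leq\Pi\,e^{-2|\xi|}\qquad\text{for }|\xi|\geq2\lambda .
\end{equation}

For $|\xi|\leq8\lambda$ we have a better bound. Let $f=\int_{t'}^tp\cdot\tilde b\,ds$ and $a=\tilde b-\nabla_yf$. By \eqref{fbound}, $|f|\leq CF_0$ and $|a|\preceq F_0$. We solve
$$
\partial_t\phi+\tfrac12(\nabla\phi+a)^2=0,\qquad\phi(t')=0,
$$
by characteristics: $\dot y=\pi+a$, $\dot\pi=-(\partial_ya)^T(\pi+a)$, $\pi(t')=0$. Since $\tau F_0\ll1$, we get $|\pi|\preceq\tau F_0^2$ and $|y(t)-y(t')|\preceq\tau F_0\ll r$. So the flow is invertible near the reals, and $\phi$ is holomorphic with $|\phi|\preceq\tau F_0^2$.

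Set $\psi=\phi-f$ and $u=A_0e^{i\psi}$. Then $A_0$ solves \eqref{lin} with $V=\nabla\psi+\tilde b$ and $V_0=\frac12D\cdot V+c_0$, and both are $\preceq F_0$. Hence
\begin{equation}\label{near}
|\psi|\leq CF_0,\qquad|A_0|\preceq\Pi,\qquad|A_0-1|\ll1\ \text{ if all }W_k=1 .
\end{equation}

By superposition, $U(t)\chi(D)$ is the pseudodifferential operator with symbol $\chi(\xi)u(t,x-X_\xi(t),\xi)$, composed with unitary operators. Estimates \eqref{far}, \eqref{near} and the Calder\'on--Vaillancourt theorem bound its norm on $L^2$ by $\Pi e^{r^{-C}F_0}$. Shifting $x$ in the complex domain gives in the same way $\|e^{r|D|}U(t)\chi(D)\|\leq\Pi e^{Cr\lambda}$. We use the first bound for frequencies up to a large multiple of $\lambda$, and the second beyond. This proves (c).

\emph{Step 3: integration in $\xi$.} We have $\varphi(t'')-\xi\cdot x'=S^0-\frac\tau2(\xi-v)^2$. With $z=\tau(\xi-v)$,
\begin{equation}\label{Kint}
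K(x,x')=(2\pi\tau)^{-n}e^{iS^0}\int e^{-iz^2/2\tau}\chi(\xi)\,u(t'',x'-z,\xi)\,dz .
\end{equation}
By \eqref{far}, the contour may be moved freely near the reals. On $\Im z=r\Re v/|\Re v|$ we have $|e^{-iz^2/2\tau}|\leq e^{r(|\xi|-|\Re v|)}$. Then \eqref{far} and \eqref{near} give (b).

Let $|v|\leq5\lambda$. For $|\xi|\leq7\lambda$ the phase in \eqref{Kint} is
$$
\Omega(z)=-\frac{z^2}{2\tau}+\psi(t'',x'-z,v+z/\tau).
$$
The derivatives of the second term are $\preceq F_0\ll N$. So $\Omega$ has a critical point $z_*$ with $|z_*|\preceq\tau F_0$.

We identify the critical value. The function $W=\varphi+\psi$ solves the Hamilton--Jacobi equation of $\tilde H$, with initial value $\xi\cdot x$ and jumps $\eta_k\cdot x$. Hence $W=\xi\cdot\Gamma(t')+\mathcal S_{\tilde b}[\Gamma]$ and $\partial_\xi W=\Gamma(t')$, where $\Gamma$ is the characteristic ending at $x$. At the critical point $\Gamma(t')=x'$ and $|\dot\Gamma-\dot X|\preceq F_0$. So $\Gamma$ is the critical path of Lemma \ref{phase}, and $\Omega(z_*)=\Psi$.

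We integrate over the contour
$$
z=z_*+w-\frac{irw}{\max\{|w|,r\}},\qquad w\in\R^n .
$$
Where $|\xi|\leq7\lambda$, Taylor's formula gives
$$
\Big|\Omega(z)-\Psi+\frac{(z-z_*)^2}{2\tau}\Big|\preceq F_0\min\{|w|^2,|w|\},\qquad\Im\Big(-\frac{(z-z_*)^2}{2\tau}\Big)=N|w|\min\{|w|,r\}.
$$
The part of the contour with $|\xi|>7\lambda$ contributes $O(\Pi e^{-\lambda})$ by \eqref{far}, which is negligible compared with $\Pi|e^{i\Psi}|$. This proves $|A|\preceq\Pi$.

Finally, let all $W_k=1$ and $|v|\leq\lambda/4$. Then $\chi A_0=1+o(1)$ for $|w|\leq r$. Since $\sqrt\tau\ll r$, the integral in \eqref{Kint} equals $(1-i)^n(\pi\tau)^{n/2}e^{i\Psi}(1+o(1))$. Hence $A=1+o(1)$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{AAC} A. Arias Junior, A. Ascanelli, M. Cappiello, \emph{Gevrey well-posedness for $3$-evolution equations with variable coefficients}, arXiv:2106.09511.

\bibitem{AACn} A. Arias Junior, A. Ascanelli, M. Cappiello, \emph{On the Cauchy problem for $p$-evolution equations with variable coefficients: a necessary condition for Gevrey well-posedness}, J. Differential Equations \textbf{405} (2024), 220--246.

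\bibitem{AACM} A. Arias Junior, A. Ascanelli, M. Cappiello, E. C. Machado, \emph{The Cauchy problem for $p$-evolution equations with variable coefficients in Gevrey classes}, arXiv:2407.18630.

\bibitem{Ca} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{CR} M. Cicognani, M. Reissig, \emph{Well-posedness for degenerate Schr\"odinger equations}, Evol. Equ. Control Theory \textbf{3} (2014), 15--33.

\bibitem{Dr} M. Dreher, \emph{Necessary conditions for the well-posedness of Schr\"odinger type equations in Gevrey spaces}, Bull. Sci. Math. \textbf{127} (2003), 485--503.

\bibitem{Fu} D. Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}, J. Analyse Math. \textbf{35} (1979), 41--96.

\bibitem{Ic} W. Ichinose, \emph{Some remarks on the Cauchy problem for Schr\"odinger type equations}, Osaka J. Math. \textbf{21} (1984), 565--581.

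\bibitem{JO} I.-J. Jeong, S.-J. Oh, \emph{Illposedness for dispersive equations: degenerate dispersion and Takeuchi--Mizohata condition}, arXiv:2308.15408.

\bibitem{KB} K. Kajitani, A. Baba, \emph{The Cauchy problem for Schr\"odinger type equations}, Bull. Sci. Math. \textbf{119} (1995), 459--473.

\bibitem{Mi} S. Mizohata, \emph{On the Cauchy problem}, Academic Press, 1985.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{Ta} J. Takeuchi, \emph{On the Cauchy problem for some non-kowalewskian equations with distinct characteristic roots}, J. Math. Kyoto Univ. \textbf{20} (1980), 105--124.

\bibitem{Tr} F. Treves, \emph{Ovcyannikov theorem and hyperdifferential operators}, Notas de Matem\'atica \textbf{46}, IMPA, 1968.

\bibitem{Ya} K. Yajima, \emph{Schr\"odinger evolution equations with magnetic fields}, J. Analyse Math. \textbf{56} (1991), 29--76.

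\end{thebibliography}

\end{document}
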